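\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Free}{\mathcal{F}_{n,m}(H)}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\im}{\operatorname{im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Graphs without a vertex-critical subgraph]{Thresholds, and their absence, for the typical structure of graphs without a vertex-critical subgraph}
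\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a vertex-critical graph with chromatic number $r+1\ge 3$ and criticality $k+1$. Under additional assumptions on $H$, Engelberg, Samotij, and Warnke found the threshold $m_H$ at which a random $H$-free graph with $n$ vertices and $m$ edges acquires an $r$-colouring whose monochromatic degrees are at most $k$. They asked what happens for a general vertex-critical graph. We prove that their $1$-statement holds for every such $H$. On the other hand, a threshold need not exist: below $m_H$, the property can appear and disappear any number of times. For every strictly $2$-balanced, edge-critical $H$, we also determine the sharp threshold and the critical window for being $r$-partite.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

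Fix a graph $H$ with $\chi(H)=r+1\ge 3$. What does a typical graph with no copy of $H$ look like? It is $r$-partite when $H$ is a triangle, by a theorem of Erd\H{o}s, Kleitman, and Rothschild~\cite{EKR}. Kolaitis, Pr\"omel, and Rothschild~\cite{KPR} extended this to cliques, and Pr\"omel and Steger~\cite{PS92} to all \emph{edge-critical} $H$, those that become $r$-colourable after the deletion of one edge.

More generally, $H$ is \emph{vertex-critical} if $H-v$ is $r$-colourable for some vertex $v$. A star $S\subseteq H$ is \emph{critical} if it is minimal subject to $\chi(H\setminus S)=r$, and the \emph{criticality} of $H$ is the least number of edges in a critical star. Let $\cG(r,k)$ be the class of graphs with an $r$-colouring in which every colour class induces maximum degree at most $k$. Hundack, Pr\"omel, and Steger~\cite{HPS} showed that, if $H$ has criticality $k+1$, then almost all $H$-free graphs lie in $\cG(r,k)$.

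These theorems describe dense graphs only. To study sparser ones, let $\Free$ be the family of $H$-free graphs on $[n]$ with $m\le\ex(n,H)$ edges and let $F_{n,m}$ be its uniformly random member. Following work of Pr\"omel and Steger~\cite{PS96}, the sharp threshold for $F_{n,m}$ to be $r$-partite was found for odd cycles by Osthus, Pr\"omel, and Taraz~\cite{OPT} and for cliques by Balogh, Morris, Samotij, and Warnke~\cite{BMSW}. For the triangle, Jenssen, Perkins, and Potukuchi~\cite{JPP} determined the critical window, among much else.

The most general result is due to Engelberg, Samotij, and Warnke~\cite{ESW}. Let
\[
 m_2(H)=\max\left\{\frac{e_F-1}{v_F-2}: F\subseteq H,\ v_F\ge 3\right\}.
\]
Suppose that $H$ has criticality $k+1$. For a critical star $S$ with $k+1$ edges, let $\eta_S$ be the maximum of $(e_F-k-1)/(v_F-k-2)$ over $S\subsetneq F\subseteq H$, and let $\zeta_S$ be the least number of edges in a maximiser. Put $\eta=\min_S\eta_S$ and $\zeta=\max\{\zeta_S:\eta_S=\eta\}$, and define
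\[
 m_H=\begin{cases} n^{2-1/m_2(H)} & \text{if } m_2(H)>\eta,\\
 n^{2-1/\eta}(\log n)^{1/(\zeta-k-1)} & \text{otherwise.}\end{cases}
\]
The graph $H$ is \emph{simple} if each of its $r$-colourings has a monochromatic $K_{1,k+1}$ or a monochromatic cycle. The \emph{plain} graphs of~\cite{ESW} form a subclass of the simple ones that contains all edge-critical graphs.

\begin{thm}[{\cite[Theorem~1.4]{ESW}}]\label{thm:ESW}
Let $H$ be vertex-critical, with $\chi(H)=r+1\ge3$ and criticality $k+1$. There are $c,C>0$ with the following properties. If $H$ is simple and $m\ge Cm_H$, then $\Pr(F_{n,m}\in\cG(r,k))\to1$. If $H$ is plain and $n\ll m\le cm_H$, then $\Pr(F_{n,m}\in\cG(r,k))\to0$.
\end{thm}

Simplicity is a real restriction: two triangles sharing a vertex already form a vertex-critical graph that is not simple. For general $H$, only an approximate $1$-statement was available, see~\cite{Eng}. The authors of~\cite{ESW} posed the problem of finding the threshold for an arbitrary vertex-critical graph and extending Theorem~\ref{thm:ESW} accordingly.

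\subsection{Our results -- vertex-critical graphs}

We show that one half of Theorem~\ref{thm:ESW} extends to all vertex-critical graphs and the other does not.

\begin{thm}\label{thm:one}
For every vertex-critical graph $H$ with $\chi(H)=r+1\ge3$ and criticality $k+1$, there is a constant $C$ such that, if $m\ge Cm_H$, then
\[
 \lim_{n\to\infty}\Pr\big(F_{n,m}\in\cG(r,k)\big)=1 .
\]
\end{thm}

The bound on $m$ is optimal, up to the value of $C$, for every plain graph. One might hope that a matching $0$-statement holds in general, perhaps after $m_H$ is replaced by a smaller function. In fact, the behaviour below $m_H$ can be prescribed almost at will.

\begin{thm}\label{thm:none}
Let $1/3=\alpha_0<\alpha_1<\dots<\alpha_q=3/5$ be rational and let $\eps_1,\dots,\eps_q\in\{0,1\}$. There is a vertex-critical graph $H$ with chromatic number three, criticality three, $m_2(H)=5/3$, and $m_H=n^{5/3}(\log n)^{1/3}$ such that, for all $j\in[q]$ and $\alpha\in(\alpha_{j-1},\alpha_j)$,
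\[
 \lim_{n\to\infty}\Pr\big(F_{n,\lfloor n^{2-\alpha}\rfloor}\in\cG(2,2)\big)=\eps_j .
\]
\end{thm}

Taking all $\eps_j=1$ shows that the $0$-statement of Theorem~\ref{thm:ESW} can fail by a polynomial factor. Taking alternating $\eps_j$ gives graphs $H$ for which the property $F_{n,m}\in\cG(r,k)$ has no threshold at all. We do not characterise the graphs for which the $0$-statement does hold.

\subsection{Our result -- edge-critical graphs}

A graph $H$ is \emph{strictly $2$-balanced} if only $F=H$ attains the maximum defining $m_2(H)$. For edge-critical graphs with this property, $m_H=n^{2-1/m_2(H)}(\log n)^{1/(e_H-1)}$, and Theorem~\ref{thm:ESW} locates the threshold up to a constant factor, as conjectured in~\cite{BMSW}. We determine the limiting probability itself. Let $t_r(n)=\ex(n,K_{r+1})$. Following Hoshen and Samotij~\cite{HS}, define $\pi_H>0$ as follows: the complete $r$-partite graph with classes of size $x$, with one extra edge added, contains $(\pi_H+o(1))x^{v_H-2}$ copies of $H$.

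\begin{thm}\label{thm:window}
Let $H$ be strictly $2$-balanced and edge-critical, with $\chi(H)=r+1\ge3$, and put
\[
 \mu=\pi_H\Big(\frac nr\Big)^{v_H-2}\Big(\frac{m}{t_r(n)}\Big)^{e_H-1}.
\]
If $m\gg n$, then
\[
 \Pr\big(F_{n,m}\text{ is $r$-partite}\big)=\exp\Big(-\frac{me^{-\mu}}{r-1}\Big)+o(1).
\]
\end{thm}

In particular, there is a sharp threshold at
\[
 m=\frac{r-1}{2r}\left(\frac{r^{v_H-2}}{\pi_H}\Big(2-\frac1{m_2(H)}\Big)\right)^{1/(e_H-1)} m_H .
\]
This recovers the constants of~\cite{BMSW,OPT}, and for $H=K_3$ the theorem agrees with the window found in~\cite{JPP}.

\section{Outline of the proof}

\subsection{The 1-statement}

As in~\cite{BMSW,ESW}, we fix an almost proper colouring $\Pi$ and classify graphs by their monochromatic subgraph $T$. We also borrow from these works the split into a dense and a sparse case, and the separate treatment of high and low degrees. The aim is to show that $T$ is much less likely than a subgraph $B\subseteq T$ with maximum degree at most $k$. When $H$ is simple and $B$ has large girth, every choice of edges across $\Pi$ extends $B$ to an $H$-free graph. In general, the proportion of valid choices may be as small as $e^{-\Theta(n\log n)}$, whereas one extra edge of $T$ costs only a polynomial factor. We have no estimate of this proportion that is precise enough.

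We therefore estimate ratios, in the spirit of the cavity method of statistical physics. Let $U$ be the set of vertices where $T$ misbehaves. In Section~\ref{sec:insert}, we show that, if the proportion above is at least $e^{-L}$, then putting $U$ back without its monochromatic edges costs only a factor $e^{O(|U|L/n)}$. To bound the cost of putting $U$ back \emph{with} these edges, we attach many independent clones of $U$ to the rest of the graph and apply Janson's inequality to all of them at once. This controls a high moment of the cost, and the resulting error probability is small enough to survive conditioning on $H$-freeness. Sections~\ref{sec:reduction} and~\ref{sec:sparse} carry this out, and Section~\ref{sec:dense} treats the dense case.

\subsection{The other two theorems}

Both rely on the reduction in Section~\ref{sec:reduction}. The graphs that appear as monochromatic subgraphs of $H$ are known to govern the structure of typical dense $H$-free graphs, see~\cite{BBS}. In Section~\ref{sec:none}, we construct an $H$ for which the small graphs of this kind are prescribed. They force $T$ to have bounded size and to maximise $v_T-\alpha e_T$ in a finite list, and the maximiser changes with $\alpha$. In Section~\ref{sec:window}, we show that inside the critical window $T$ is a matching with a Poisson number of edges.

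\section{Preliminaries}

\subsection{Notation}

Throughout, $H$ is a fixed vertex-critical graph with $\chi(H)=r+1\ge3$. We may assume that it has no isolated vertices. We take $n$ large and write $p=m/n^2$. Constants implicit in $O(\cdot)$, $\Omega(\cdot)$, and $\Theta(\cdot)$ depend only on $H$, unless stated otherwise.

We identify a partition $\Pi=\{V_1,\dots,V_r\}$ of $[n]$ with the corresponding complete $r$-partite graph, and write $\Pi^c$ for its complement. Thus $G\setminus\Pi$ is the monochromatic subgraph of $G$. The partition is \emph{$\gamma$-balanced} if $\big||V_i|-n/r\big|\le\gamma n$ for all $i$. It is \emph{unfriendly} for $G$ if no vertex has more neighbours in its own class than in some other class. For a set (or graph) $X$, we write $X_s$ for the random subset that retains each element (or edge) independently with probability $s$.

If $S$ is a critical star, then, by minimality, every proper $r$-colouring of $H\setminus S$ gives all vertices of $S$ the same colour. In particular, $S$ is induced. For a proper induced subgraph $M$ of $H$, let
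\[
 \Phi_M(s)=\min\big\{n^{v_F-v_M}s^{e_F-e_M}: M\subseteq F\subseteq H,\ e_F>e_M\big\}.
\]
By the definition of $m_2(H)$,
\begin{equation}\label{eq:m2}
 n^{v_F}s^{e_F}\ge n^2s\qquad\text{if } s\ge n^{-1/m_2(H)},\ F\subseteq H,\text{ and } e_F\ge1 .
\end{equation}

\subsection{Approximate structure}

Our starting point is the following consequence of the container theorem of~\cite{BMS}. It does not require $H$ to be simple.

\begin{thm}[{\cite[Theorem~6.1]{ESW}}]\label{thm:approx}
For all $\delta,\gamma>0$ there is a $C$ such that, if $m\ge Cn^{2-1/m_2(H)}$, then almost every $G\in\Free$ has a $\gamma$-balanced, unfriendly partition $\Pi$ with $e(G\setminus\Pi)\le\delta m$.
\end{thm}

\subsection{Probabilistic inequalities}

We use Harris's inequality~\cite{Har}, which says that decreasing events in a product space are positively correlated, and standard tail bounds for binomial and hypergeometric variables. We also use that, for an integer $y$, the distribution $\mathrm{Bin}(z,y/z)$ has mode and median $y$. In particular, it takes the value $y$ with probability at least $1/(z+1)$.

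Let $A_1,A_2,\dots$ be a finite sequence of nonempty subsets of $X$, with repetitions allowed. Put $\mu_0=\sum_i s^{|A_i|}$ and $\Delta_0=\sum s^{|A_i\cup A_j|}$, the latter sum being over ordered pairs $i\ne j$ with $A_i\cap A_j\neq\emptyset$. Janson's inequality~\cite{Jan} states that
\begin{equation}\label{eq:janson}
 \Pr(A_i\nsubseteq X_s\text{ for all }i)\le\min\left\{e^{-\mu_0+\Delta_0/2},\ e^{-\mu_0^2/(2\mu_0+2\Delta_0)}\right\}.
\end{equation}
We shall mostly use it in the following form.

\begin{lemma}\label{lem:rooted}
For every $\tau>0$ there is a $c=c(H,\tau)>0$ such that the following holds. Let $M$ be a proper induced subgraph of $H$, possibly with no vertices, and let $\Gamma$ be a graph. Let $\sigma\colon V(M)\to V(\Gamma)$ be a random injection with rational probabilities. For each $w\in V(H)\setminus V(M)$, let $W_w\subseteq V(\Gamma)$ have at least $\tau n$ elements. Call an injection $\varphi\colon V(H)\to V(\Gamma)$ \emph{admissible} if it extends a possible value of $\sigma$ and $\varphi(w)\in W_w$ for all $w\notin V(M)$. Suppose that $\varphi(H\setminus M)\subseteq\Gamma$ for all admissible $\varphi$.

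Let $a\ge1/n$ and $b$ be upper bounds on the probabilities that the images of two independent copies of $\sigma$ share at least one and at least two vertices, respectively. If $s\ge n^{-1/m_2(H)}$ and $\Phi_M(s)\ge1$, then
\[
 \Pr\big(\varphi(H\setminus M)\nsubseteq\Gamma_s\text{ for all admissible }\varphi\big)\le\exp\big(-c\min\{ns/a,\ \Phi_M(s)/b\}\big).
\]
\end{lemma}

\begin{proof}
Here implicit constants may depend on $\tau$. Let $\varphi$ be a uniformly random admissible extension of $\sigma$, and let $(\sigma',\varphi')$ be an independent copy. Apply~\eqref{eq:janson} to the sets $\varphi(H\setminus M)$, repeated in proportion to their probabilities. Then
\[
 \frac{\mu_0+\Delta_0}{\mu_0^2}\le\sum_F s^{-e_F}\,\Pr\big(\varphi(V(F))\subseteq\im\varphi'\big),
\]
where $F$ runs over nonempty subgraphs of $H\setminus M$ without isolated vertices. Fix $F$ and let $J=V(F)\cap V(M)$. Given $\sigma$ and $\varphi'$, the vertices of $V(F)\setminus J$ all land in $\im\varphi'$ with probability $O(n^{|J|-v_F})$. Similarly, given $\sigma'$, any $i$ prescribed vertices outside $\im\sigma'$ all belong to $\im\varphi'$ with probability $O(n^{-i})$. As $a\ge1/n$, the probability that $\sigma(J)\subseteq\im\varphi'$ is therefore $O(a)$ if $|J|=1$ and $O(b+a/n)$ if $|J|\ge2$.

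By~\eqref{eq:m2}, the terms with $|J|\le1$ are $O(a/(ns))$. The remaining terms are $O((b+a/n)/\Phi_M(s))$, by the definition of $\Phi_M$ applied to $F\cup M$. Since $\Phi_M(s)\ge1\ge s$, the sum is $O(a/(ns)+b/\Phi_M(s))$.
\end{proof}

\subsection{Containers}

The next lemma is a slightly weakened form of the hard-core container lemma of Campos and Samotij~\cite[Theorem~B]{CS}. We include a version of their short argument.

\begin{lemma}\label{lem:containers}
Let $\cI$ be a nonempty decreasing family of subsets of a finite set $W$, and let $0<s\le\delta<1$. There is a family $\cY$ of sets of size at most $s|W|/\delta$, and a set $\hat Y\subseteq W$ for each $Y\in\cY$, such that $\Pr(\hat Y_s\in\cI)\ge(1-s)^{\delta|W|}$ and every $I\in\cI$ satisfies $Y\subseteq I\subseteq\hat Y$ for some $Y\in\cY$.
\end{lemma}

\begin{proof}
Let $f(Y)=\Pr(Y\cup W_s\in\cI)$. Given $I\in\cI$, choose a maximal $Y\subseteq I$ with $f(Y)\le(1-\delta)^{|Y|}$. As $f(Y)\ge(1-s)^{|W|}$, we have $|Y|\le s|W|/\delta$. By maximality, $I$ is contained in $\hat Y=\{v:f(Y+v)\ge(1-\delta)f(Y)\}$.

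Let $X$ be distributed as $\hat Y\cap W_s$ conditioned on $Y\cup W_s\in\cI$. Then $X\in\cI$, and $\Pr(v\in X)\ge(1-\delta)s$ for all $v\in\hat Y$. Reveal $X$ one element at a time. By Harris's inequality, the conditional probability $s_v$ that $v\in X$ is at most $s$. By convexity, the relative entropy of $\mathrm{Ber}(s_v)$ with respect to $\mathrm{Ber}(s)$ is at most $-(1-s_v/s)\log(1-s)$. Hence the relative entropy of $X$ with respect to $\hat Y_s$ is at most $-\delta|\hat Y|\log(1-s)$. It is also at least $-\log\Pr(\hat Y_s\in\cI)$.
\end{proof}

\section{Inserting vertices and edges}\label{sec:insert}

\subsection{The setting}

Let $\xi=\xi(H)>0$ be the constant chosen in Section~\ref{sec:dense}. Outside that section, we assume that
\begin{equation}\label{eq:sparse}
 n^{2-1/m_2(H)}\le m\le t_r(n)-\xi n^2 .
\end{equation}
As $H$ contains a cycle, $m_2(H)>1$ and so $np\ge n^{\Omega(1)}$. Fix $\gamma_0=\gamma_0(H)$ so small that every $\gamma_0$-balanced $\Pi$ has classes of size at least $n/(2r)$ and satisfies $e(\Pi)-m\ge\xi n^2/2$. In what follows, $\Pi$ is such a partition, and all estimates are uniform in $\Pi$. Put
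\[
 N=e(\Pi)\qquad\text{and}\qquad\lambda_0=\frac m{N-m}=\Theta(p).
\]
For $T\subseteq\Pi^c$, let $Z(T)$ be the number of $G\in\Free$ with $G\setminus\Pi=T$. Note that $Z(\emptyset)=\binom Nm$.

The proportion of $y$-element sets that lie in a decreasing family does not increase with $y$. Hence, if $\cD$ is a decreasing family of subgraphs of $\Pi$, $t\le m/2$, and $s\le(m-t)/N$, then
\begin{equation}\label{eq:count}
 |\{R\in\cD:e(R)=m-t\}|\le2\binom N{m-t}\Pr(\Pi_s\in\cD)\le2\lambda_0^tZ(\emptyset)\Pr(\Pi_s\in\cD).
\end{equation}
The choice $s=p$ is always allowed. Further, for $\lambda\le2\lambda_0$ and $0<\eps<1$, the inequality $\sum_{i\le\eps y}\binom zi\lambda^i\le\eps^{-\eps y}(1+\eps\lambda)^z$ gives
\begin{equation}\label{eq:entropy}
 \sum_{i\le\eps np}\binom ni\lambda^i\le e^{O(\sqrt\eps)np}\qquad\text{and}\qquad\sum_{T:\,e(T)\le\eps m}\lambda^{e(T)}\le e^{O(\sqrt\eps)m}.
\end{equation}

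\subsection{The cost of an insertion}

Let $U\subseteq[n]$, $W=[n]\setminus U$, and $B\subseteq\Pi^c[W]$. For $W\subseteq W'\subseteq[n]$, let $q(W',y)$ be the proportion of $y$-edge graphs $R\subseteq\Pi[W']$ for which $B\cup R$ is $H$-free.

\begin{lemma}\label{lem:insert}
There is a $K_0=K_0(H)$ with the following property. Suppose that $n\log n\le L\le m/K_0$, $|U|\le n/K_0$, $3m/4\le x\le m$, and $y\le\min\{x,e(\Pi[W])\}$. Then
\[
 q(W,y)\,e^{-K_0L(x-y)/m}\le e^{K_0|U|L/n}\,q([n],x)+e^{-L}.
\]
\end{lemma}

\begin{proof}
We claim that, for $K_0$ large,
\begin{align}
 q(W'+u,y)&\ge e^{-K_0L/n}q(W',y)&&\text{if } u\notin W'\text{ and } q(W',y)\ge e^{-3L},\label{eq:vertex}\\
 q([n],y+1)&\ge e^{-K_0L/m}q([n],y)&&\text{if } m/2\le y<m\text{ and } q([n],y)\ge e^{-3L}.\label{eq:edge}
\end{align}
This suffices. Indeed, the lemma is trivial if $q(W,y)<e^{-L}$ or $x-y>m/K_0$. Otherwise, apply~\eqref{eq:vertex} $|U|$ times and then~\eqref{eq:edge} $x-y$ times. The total loss is at most a factor $e^{2L}$, so the hypotheses remain valid throughout.

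\smallskip
\emph{Proof of~\eqref{eq:vertex}.} Write $q=q(W',y)$ and $h=v_H$, and suppose that $u\in V_i$. Choose disjoint sets $A_1,\dots,A_h\subseteq V_i\cap W$ of size $b=\lfloor n/(3rh)\rfloor$. Let $\bR=\Pi[W'+u]_s$, where $s=y/e(\Pi[W'])$, and let $\bG=B\cup\bR$. Let $g_j$ be the conditional probability, given $\bR[W'\setminus A_j]$, that $u$ lies in no copy of $H$ in $\bG-A_j$.

If $\bG[W']$ is $H$-free, then no vertex of $A_j$ forms a copy of $H$ using its $\bR$-edges and $\bG[W'\setminus A_j]$. Given $\bR[W'\setminus A_j]$, these $b$ events are independent, and each has probability $g_j$. Hence
\[
 \Pr\big(\bG[W']\text{ is $H$-free and }g_j<e^{-4L/b}\big)\le e^{-4L}.
\]
So, with probability at least $q/n^2-he^{-4L}\ge q/(2n^2)$, the graph $\bG[W']$ is $H$-free, $e(\bR[W'])=y$, and $g_j\ge e^{-4L/b}$ for all $j$. Condition on such an $\bR[W']$. Every copy of $H$ through $u$ misses some $A_j$. By Harris's inequality, $\bG$ is then $H$-free with conditional probability at least $\prod_jg_j\ge e^{-4hL/b}$. Consequently,
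\[
 q(W'+u,y)\ge\Pr\big(\bG\text{ is $H$-free and }e(\bR)\ge y\big)\ge\frac{q\,e^{-4hL/b}}{2n^2}=e^{-O(L/n)}q .
\]

\emph{Proof of~\eqref{eq:edge}.} Write $q=q([n],y)$. Order the edges of $\Pi$ at random, and let $R$ consist of the first $y$ edges and $f$ be the next one. Split the first $y$ positions into $e_H$ blocks of size at least $b=\lfloor y/e_H\rfloor$. Let $R_j$ be $R$ without the $j$th block, and let $D_j$ be the set of edges of $\Pi\setminus R_j$ that complete a copy of $H$ with $B\cup R_j$. If $B\cup R$ is $H$-free, then the $j$th block avoids $D_j$. Conditioning on $R_j$ gives
\[
 \Pr\big(B\cup R\text{ is $H$-free and }|D_j|>4LN/b\big)\le e^{-4L}.
\]
A copy of $H$ in $B\cup R+f$ that contains $f$ misses some block, and then $f\in D_j$ for some $j$. Therefore
\[
 q-q([n],y+1)\le e_He^{-4L}+q\cdot\frac{4e_HLN}{b(N-y)}=O(L/m)\,q.\qedhere
\]
\end{proof}

\subsection{A comparison lemma}

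Given $L$, put
\[
 \lambda=\lambda_0e^{K_0L/m}\qquad\text{and}\qquad Z^*(B)=Z(B)+e^{-L}\lambda^{e(B)}Z(\emptyset).
\]
Let $N_U$ be the number of edges of $\Pi$ that touch $U$, and let $e_G(U)$ be the number of edges of $G$ that touch $U$. Suppose that $\cE\subseteq\Free$ is a family of graphs $G$ that all satisfy $(G\setminus\Pi)[W]=B$. For $R\subseteq\Pi[W]$, define
\[
 \theta(R)=(1+\lambda)^{-N_U}\sum_{G\in\cE:\ (G\cap\Pi)[W]=R}\lambda^{e_G(U)} .
\]

\begin{lemma}\label{lem:compare}
There is a $K=K(H)\ge 6r$ with the following property. Suppose that $n\log n\le L\le m/K$, $1\le|U|\le n/K$, and $e(B)\le L$. Let $\bR=\Pi[W]_{\lambda/(1+\lambda)}$. Then $\lambda\le2\lambda_0$ and, for every $\theta_0>0$,
\[
 |\cE|\le e^{K|U|L/n}\,\theta_0\,Z^*(B)+e^{KL}\lambda^{e(B)}Z(\emptyset)\,\Ex\big[\theta(\bR)\mathbf 1_{\theta(\bR)>\theta_0}\big].
\]
\end{lemma}

\begin{proof}
Let $x=m-e(B)$. By the definition of $\theta$,
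\[
 |\cE|=\sum_R\theta(R)(1+\lambda)^{N_U}\lambda^{e(R)-x}.
\]
The terms with $\theta(R)>\theta_0$ add up to $(1+\lambda)^N\lambda^{-x}\,\Ex[\theta(\bR)\mathbf 1_{\theta(\bR)>\theta_0}]$, and
\[
 (1+\lambda)^N\lambda^{-m}\le e^{N(\lambda-\lambda_0)}(1+\lambda_0)^N\lambda_0^{-m}\le e^{O(L)}(N+1)\binom Nm=e^{O(L)}Z(\emptyset).
\]
Since $\theta(R)=0$ unless $B\cup R$ is $H$-free and $e(R)\le x$, the other terms add up to at most
\[
 \theta_0\sum_{y\le x}q(W,y)\binom{N-N_U}y(1+\lambda)^{N_U}\lambda^{y-x}.
\]
Let $\lambda_1=x/(N-x)\le\lambda_0$ and note that $\lambda/\lambda_1=e^{O(L/m)}$. Thus
\[
 \lambda^{y-x}\le\lambda_1^{y-x}e^{-K_0L(x-y)/m}\qquad\text{and}\qquad(1+\lambda)^{N_U}\le e^{O(|U|L/n)}(1+\lambda_1)^{N_U}.
\]
Now apply Lemma~\ref{lem:insert} to each term, and use
\[
 \sum_y\binom{N-N_U}y(1+\lambda_1)^{N_U}\lambda_1^{y-x}\le(1+\lambda_1)^N\lambda_1^{-x}\le(N+1)\binom Nx .
\]
As $N+1\le e^{2L/n}$, we obtain the bound $e^{O(|U|L/n)}\theta_0\big(q([n],x)+e^{-L}\big)\binom Nx$. Finally, $q([n],x)\binom Nx=Z(B)$ and $\binom Nx\le\lambda^{e(B)}Z(\emptyset)$.
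\end{proof}

\section{Reduction to a fixed colouring}\label{sec:reduction}

Given $\rho,\delta>0$ and an integer $0\le k\le v_H$, define
\begin{align*}
 \cA_\Pi&=\{G\in\Free: e(G\setminus\Pi)\le\delta m,\ \Delta(G\setminus\Pi)\le\rho np\},\\
 \cA^k_\Pi&=\{G\in\Free:\Delta(G\setminus\Pi)\le k\}\subseteq\cA_\Pi .
\end{align*}
Fix $L_1=O(n\log n)$ so large that $L_1\ge v_Hn\log n$ and $\sum_{\Delta(B)\le v_H}(2\lambda_0)^{e(B)}\le e^{L_1}$. When $L=L_1$, we then have
\begin{equation}\label{eq:Zstar}
 \sum_{B:\,\Delta(B)\le k}Z^*(B)\le|\cA_\Pi^k|+Z(\emptyset)\le2|\cA^k_\Pi| .
\end{equation}

\subsection{Vertices of high degree}

\begin{prop}\label{prop:high}
For every sufficiently small $\rho>0$ there are $\delta_0,C>0$ such that the following holds if $\delta\le\delta_0$, $m\ge Cn^{2-1/m_2(H)}$, and $\Pi$ is $\rho^2$-balanced. The number of $G\in\Free\setminus\cA_\Pi$ for which $\Pi$ is unfriendly and $e(G\setminus\Pi)\le\delta m$ is $o(|\cA_\Pi|)$.
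\end{prop}

\begin{proof}
Let $c_1=\min\{c(H,\rho^2),1\}/2$, with $c$ as in Lemma~\ref{lem:rooted}. Put $\beta=c_1\rho^3/2$, $C=1/\beta$, and $s=\beta p$. Choose $\eps>0$ with $K\eps\le\min\{\rho/4,c_1\beta/2\}$ and set $L=\eps m$. Finally, let $\delta_0$ be small in terms of $\eps$ and $\rho$.

For a graph $G$ as in the statement, let $U\neq\emptyset$ be the set of vertices with degree larger than $\rho np$ in $G\setminus\Pi$. Let $W=[n]\setminus U$ and $B=(G\setminus\Pi)[W]$. Note that $|U|\le2\delta n/\rho\le\min\{\rho^2,1/K\}n$. Fix $U$ and $B$, and let $\cE$ be the family of the corresponding graphs $G$.

For $R\subseteq\Pi[W]$, let $\cI(R)$ be the family of all $X\subseteq W$ such that $R$, together with a new vertex joined to $X$, is $H$-free. Call $R$ \emph{exceptional} if some $X\subseteq W$ has at least $\rho^2n$ vertices in every class and satisfies $\Pr(X_s\in\cI(R))\ge e^{-c_1sn}$.

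Fix a set $X$ with at least $\rho^2n$ vertices in every class. Let $\Gamma$ be $\Pi[X]$ together with $n$ new vertices, each joined to all of $X$. We apply Lemma~\ref{lem:rooted} with $M$ having no vertices and $a=1/n$. A critical vertex of $H$ is sent to the new vertices, and the rest of $H$ is sent to $X$ according to a proper $r$-colouring. With $\bR$ as in Lemma~\ref{lem:compare}, whose density is at least $s$, this gives
\[
 \Ex\Big[\Pr\big(X_s\in\cI(\bR)\mid\bR\big)^n\Big]\le e^{-2c_1sn^2}.
\]
By Markov's inequality, $\bR$ is exceptional with probability at most $2^ne^{-c_1\beta m}$.

Now suppose that $R$ is not exceptional, and apply Lemma~\ref{lem:containers} to $\cI(R)$ with parameters $s$ and $c_1/2$. Every $Y\in\cY$ has at most $\rho^3np$ elements. Since $(1-s)^{c_1n/2}\ge e^{-c_1sn}$, the set $\hat Y$ has fewer than $\rho^2n$ vertices in some class $V_{i(Y)}$.

Let $G\in\cE$ satisfy $(G\cap\Pi)[W]=R$. For each $v\in U$, the set $X_v=N_G(v)\cap W$ belongs to $\cI(R)$, so $Y\subseteq X_v\subseteq\hat Y$ for some $Y\in\cY$. As $\Pi$ is unfriendly, $v$ has more than $\rho np$ neighbours in $V_{i(Y)}$. Hence
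\[
 |(X_v\setminus Y)\cap V_{i(Y)}|+|N_G(v)\cap U|\ge(\rho-\rho^3)np .
\]
We weight each edge counted on the left by an extra factor of $2$ for each such $v$, and sum over $G[U]$ and all the sets $X_v$. This yields
\[
 \sum_G\lambda^{e_G(U)}\le(1+4\lambda)^{|U|^2}\Big(2^{-(\rho-\rho^3)np}\sum_{Y\in\cY}\lambda^{|Y|}(1+2\lambda)^{\rho^2n}(1+\lambda)^{n-|V_{i(Y)}|}\Big)^{|U|}.
\]
We have $n-|V_i|\le N_U/|U|+3\rho^2n$ for all $i$. So, by~\eqref{eq:entropy} and since $\rho$ is small,
\[
 \theta(R)\le\exp\Big(\big(-\rho\log2+O(\rho^{3/2})\big)|U|np\Big)\le e^{-\rho|U|np/2}=:\theta_0 .
\]
For exceptional $R$, we use the trivial bound $\theta(R)\le(1+\lambda)^{|U|n}\le e^{O(\delta/\rho)m}$. Lemma~\ref{lem:compare} now gives
\[
 |\cE|\le e^{-\rho|U|np/4}Z^*(B)+2^ne^{-c_1\beta m/2+O(\delta/\rho)m}\lambda^{e(B)}Z(\emptyset).
\]
Every relevant $B$ has $e(B)\le\delta m$ and $\Delta(B)\le\rho np$. Thus $\sum_B\lambda^{e(B)}\le e^{O(\sqrt\delta)m}\le e^L$ and $\sum_BZ^*(B)\le2|\cA_\Pi|$. Summing over $B$ and $U$ completes the proof, provided that $\delta_0$ is small enough.
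\end{proof}

\subsection{Uniqueness of the colouring}

The case analysis in the next proof follows~\cite[Section~4]{ESW}, which builds on~\cite{PS95}.

\begin{prop}\label{prop:unique}
For all but $o(|\cA_\Pi^k|)$ graphs $G\in\cA^k_\Pi$, no $r$-partition $\Pi'\ne\Pi$ satisfies $\Delta(G\setminus\Pi')\le k$.
\end{prop}

\begin{proof}
Suppose that $\Pi'=\{V_1',\dots,V_r'\}$ is such a partition. For each $i$, choose $\pi(i)$ to maximise the size of $P_i=V_i\cap V'_{\pi(i)}$, and let $U=[n]\setminus\bigcup_iP_i$.

Assume first that $\pi$ is not injective or $|U|>n/K$. Then one class of $\Pi'$ contains subsets of two different classes of $\Pi$, each of size at least $n/(Kr^2)$. At most $kn$ edges of $G$ join these two sets. By~\eqref{eq:count} and the Chernoff bound, there are at most $4^ne^{L_1-\Omega(m)}Z(\emptyset)=o(Z(\emptyset))$ such graphs.

Otherwise, $1\le|U|\le n/K$, and every $u\in U$ has at most $k$ neighbours in $V_j\setminus U$ for some class $V_j$ that does not contain $u$. Fix $U$ and $B=(G\setminus\Pi)-U$, and apply Lemma~\ref{lem:compare} with $L=L_1$. At most $k|U|$ monochromatic edges touch $U$, and $|V_j\setminus U|\ge n/(3r)$. Hence $\theta(R)\le n^{O(|U|)}e^{-\Omega(|U|np)}$ for every $R$. By~\eqref{eq:Zstar}, the number of such graphs is at most
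\[
 \sum_{U\neq\emptyset}n^{O(|U|)}e^{-\Omega(|U|np)}\cdot2|\cA^k_\Pi|=o(|\cA_\Pi^k|).\qedhere
\]
\end{proof}

\subsection{A sufficient condition}

\begin{cor}\label{cor:reduction}
For every sufficiently small $\rho>0$ and every $\delta\le\delta_0(\rho)$, there is a $C$ such that the following holds when $m\ge Cn^{2-1/m_2(H)}$. Let $\Pi$ range over the $\rho^2$-balanced partitions. If $\sum_\Pi|\cA_\Pi\setminus\cA_\Pi^k|=o\big(\sum_\Pi|\cA_\Pi|\big)$, then, for every $j\le k$,
\[
 \Pr\big(F_{n,m}\in\cG(r,j)\big)=\frac{\sum_\Pi|\cA^j_\Pi|}{\sum_\Pi|\cA_\Pi|}+o(1).
\]
\end{cor}

\begin{proof}
Let $\Sigma$ be the number of pairs $(G,\Pi)$ with $G\in\cA_\Pi$. Theorem~\ref{thm:approx} and Proposition~\ref{prop:high} give $|\Free|\le(1+o(1))\Sigma$. By the hypothesis and Proposition~\ref{prop:unique}, in all but $o(\Sigma)$ of these pairs $\Pi$ is the unique $r$-partition with $\Delta(G\setminus\Pi)\le k$. Such pairs involve distinct graphs, so they account for almost all of $\Free$. For each of them, $G\in\cG(r,j)$ if and only if $G\in\cA^j_\Pi$.
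\end{proof}

\section{The 1-statement: the sparse case}\label{sec:sparse}

We prove a more general form of Theorem~\ref{thm:one}, in which the critical star need not be a smallest one.

\begin{thm}\label{thm:star}
There is a $C=C(H)$ such that the following holds for every critical star $S$ of $H$, with $k+1$ edges say. If $Cn^{2-1/m_2(H)}\le m\le\ex(n,H)$ and $\Phi_S(p)\ge C\log n$, then $\Pr(F_{n,m}\in\cG(r,k))\to1$.
\end{thm}

To deduce Theorem~\ref{thm:one}, take a smallest critical star $S$ with $\eta_S=\eta$ and $\zeta_S=\zeta$, and let $m\ge Cm_H$, where $C\ge1$. Then $p\ge Cn^{-1/m_2(H)}$ and $p\ge Cn^{-1/\eta}(\log n)^{1/(\zeta-k-1)}$. Consider a graph $F$ in the definition of $\Phi_S(p)$. If $F$ attains $\eta_S$, then $e_F\ge\zeta$, so its term is at least $C\log n$. Otherwise, its term is at least $n^{\Omega(1)}$.

In the range~\eqref{eq:sparse}, Theorem~\ref{thm:star} follows from Corollary~\ref{cor:reduction} and the next proposition.

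\begin{prop}\label{prop:low}
There is a $C_1=C_1(H)$ such that the following holds for every critical star $S$ with $k+1$ edges. If $\Phi_S(p)\ge C_1\log n$, $\rho\le C_1^{-2}$, and $\delta\le1/2$, then $|\cA_\Pi\setminus\cA^k_\Pi|=o(|\cA^k_\Pi|)$.
\end{prop}

\subsection{Choosing stars}

We need a well-spread distribution on monochromatic copies of $S$. A lemma with the same purpose appears in~\cite[Section~8]{ESW}.

\begin{lemma}\label{lem:stars}
Let $Q\subseteq\Pi^c$ satisfy $k<\Delta(Q)\le D$. There are a graph $Q'\subseteq Q$ with $\ell\ge1$ edges and $\Delta(Q\setminus Q')\le k$, a class $V_i$, and a random embedding $\sigma$ of $S$ into $Q'[V_i]$ for which, in the notation of Lemma~\ref{lem:rooted}, one may take $a=O(D/\ell)$ and $b=O(1/\ell)$.
\end{lemma}

\begin{proof}
While the maximum degree exceeds $k$, choose a vertex of maximum degree and delete all its edges. Suppose that step $t$ deletes a star with centre $v_t$ and $d_t$ edges, and let $Q'$ be the union of these stars. The stars in some class $V_i$ have $\ell'\ge\ell/r$ edges in total. Choose one of them, the star with index $t$ having probability $d_t/\ell'$. Let $\sigma$ map the centre of $S$ to $v_t$, and the leaves of $S$ to uniformly random distinct leaves of this star. Let $\sigma'$ be an independent copy, with index $t'$.

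Just before step $t_0$, all degrees are at most $d_{t_0}$. So every vertex $v$ satisfies
\begin{equation}\label{eq:spread}
 \Pr(v\in\im\sigma'\text{ and }t'\ge t_0)\le(k+1)d_{t_0}/\ell' .
\end{equation}
The case $t_0=1$ gives the bound on $a$.

For $b$, it is enough by symmetry to consider $t'\ge t$. Condition on $t$. The probability that $t'=t$ and the two embeddings share a leaf is $(d_t/\ell')\cdot O(1/d_t)$. If $t'>t$, then $v_t\notin\im\sigma'$, so $\im\sigma'$ must contain two leaves of $\sigma$. By~\eqref{eq:spread}, a given leaf of $\sigma$ lies there with probability $O(d_t/\ell')$. Given this, another leaf does so with probability $O(1/d_t)$. Both cases therefore have probability $O(1/\ell')$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:low}}

No implicit constant in this proof depends on $C_1$. Let $L=L_1$ and $D=\lfloor np/(C_1\log n)\rfloor$. Let $T=G\setminus\Pi$ for some $G\in\cA_\Pi\setminus\cA_\Pi^k$. Choose a maximal $Q\subseteq T$ with $\Delta(Q)\le D$, and note that $\Delta(Q)>k$. Take $Q'$, $\ell$, $i$, and $\sigma$ from Lemma~\ref{lem:stars}. Let $U$ be the set of non-isolated vertices of $Q'$, so that $|U|\le2\ell$, and let $B=T-U$.

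Let $X$ be the set of vertices of degree $D$ in $Q$. Each of them has degree at least $D-k$ in $Q'$. Thus $X\subseteq U$ and $|X|\le3\ell/D$. By maximality, every edge of $T\setminus Q$ touches $X$. Hence $B\subseteq Q\setminus Q'$ and $\Delta(B)\le k$.

The graph $T$ is determined by $B$, the at most $(2k+1)\ell$ edges of $Q$ that touch $U$, the set $X$, and at most $\rho np$ further edges at each vertex of $X$. By~\eqref{eq:entropy}, for fixed $B$ and $\ell$,
\begin{equation}\label{eq:sumT}
 \sum_T\lambda^{e(T)-e(B)}\le n^{O(\ell)}e^{O(\sqrt\rho)np\ell/D}=n^{O(\ell)}.
\end{equation}
Fix a proper $r$-colouring $\psi$ of $H\setminus S$ that gives $S$ the colour $i$.

\smallskip
\emph{Case 1: $\ell>n/(2K)$.} Apply Lemma~\ref{lem:rooted} with $M=S$, $\Gamma=\Pi$, and $W_w=V_{\psi(w)}$. (As $\ell\le nD$, we may take $a=O(D/\ell)$ to be at least $1/n$.) Together with~\eqref{eq:count}, it gives
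\[
 Z(T)\le2\lambda^{e(T)}Z(\emptyset)\,n^{-\Omega(C_1\ell)}.
\]
By~\eqref{eq:sumT}, and since $\sum_B\lambda^{e(B)}\le e^{L_1}=n^{O(\ell)}$, these graphs $T$ contribute $o(Z(\emptyset))$ when $C_1$ is large.

\smallskip
\emph{Case 2: $\ell\le n/(2K)$.} We apply Lemma~\ref{lem:compare} to the family of all $G\in\Free$ with $G\setminus\Pi=T$. For $R\subseteq\Pi[W]$, let $g(R)$ be the probability that $T\cup R$ remains $H$-free when each edge of $\Pi$ touching $U$ is added independently with probability $\lambda/(1+\lambda)$. Then $\theta(R)\le\lambda^{e(T)-e(B)}g(R)$.

Let $j=\lfloor n/(2\ell)\rfloor\ge n/(4\ell)$. Let $\Gamma$ consist of $\Pi[W]$ and $j$ disjoint clones of $U$, each joined to $W$ in the same way as $U$ is in $\Pi$. Embed $S$ by applying $\sigma$ in a uniformly random clone. This divides both $a$ and $b$ by $j$. Put $W_w=V_{\psi(w)}\setminus U$. Given $\bR$, the clones receive their edges independently, and each contains no admissible extension with probability at least $g(\bR)$. So Lemma~\ref{lem:rooted} gives, for some $c=c(H)>0$,
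\[
 \Ex\big[g(\bR)^j\big]\le n^{-2cC_1j\ell}.
\]
By Markov's inequality, $\Pr\big(g(\bR)>n^{-cC_1\ell}\big)\le n^{-cC_1n/4}$. Lemma~\ref{lem:compare} with $\theta_0=\lambda^{e(T)-e(B)}n^{-cC_1\ell}$ now yields
\[
 Z(T)\le\lambda^{e(T)-e(B)}\Big(n^{O(\ell)-cC_1\ell}Z^*(B)+n^{O(n)-cC_1n/4}\lambda^{e(B)}Z(\emptyset)\Big).
\]
We sum over $T$ using~\eqref{eq:sumT}, then over $B$ using~\eqref{eq:Zstar} and the definition of $L_1$, and finally over $\ell\ge1$. For large $C_1$, the total is $o(|\cA^k_\Pi|)$.\qed

\section{The 1-statement: the dense case}\label{sec:dense}

Let $\nu=1/(8rv_H)$ and let $\xi>0$ be sufficiently small in terms of $H$ and $\nu$. It remains to prove Theorem~\ref{thm:star} for $m>t_r(n)-\xi n^2$. We use a switching argument, after the same preparation as in~\cite[Section~9]{ESW}.

By Theorem~\ref{thm:approx}, it suffices to consider graphs $G\in\Free$ with a $\xi$-balanced, unfriendly $\Pi$ such that $T=G\setminus\Pi$ has at most $\xi m$ edges. Call the edges of $\Pi\setminus G$ \emph{missing}. There are at most $2\xi n^2$ of them. Let $X$ be the set of vertices incident with at least $\nu n$ missing edges, so that $|X|\le4\xi n/\nu\le\nu n$.

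First, $\Delta(T)\le\nu n/4$. Otherwise, some vertex $v$ has more than $\nu n/4$ neighbours in every class. Map a critical vertex of $H$ to $v$. Map the other vertices to random neighbours of $v$, choosing their classes according to a proper $r$-colouring. This fails to be an embedding with probability at most $32e_H\xi/\nu^2+o(1)<1$, a contradiction.

Second, $\Delta(T-X)\le k$. Indeed, any $v_H$ vertices outside $X$ have more than $n/(5r)$ common neighbours outside $X$ in each class that contains none of them. So a copy of $S$ in $T-X$ would extend greedily to a copy of $H$. It is thus enough to show that there are $o(|\Free|)$ pairs $(G,\Pi)$ with $X\ne\emptyset$.

Obtain $G'$ from $G$ by deleting the edges of $T$ that touch $X$ and adding the missing edges that touch $X$. Then $e(G')=m+u$, where $\nu n|X|/4\le u\le2\xi n^2$. In $G'$, every vertex meets fewer than $\nu n$ missing edges. The graph $G'$ is $H$-free. Indeed, in a copy of $H$ in $G'$, we could replace the vertices of $X$ one at a time by unused vertices outside $X$ from the same class, and so obtain a copy in $G-X$.

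Now delete $u$ edges of $G'\cap\Pi$ to obtain a graph $G''\in\Free$. As $e(G'\cap\Pi)\ge n^2/5$, there are at least $\binom{n^2/5}u$ ways to do this. By a hypergeometric tail bound, at least half of them leave every vertex with at most $2\nu n$ missing edges, and we allow only these. Such a $G''$ determines $\Pi$. Indeed, two vertices in the same class have at least $(1-1/r-\xi-4\nu)n$ common neighbours, whereas two vertices in different classes have at most $(1-2/r+2\xi)n+2k$.

Given $G''$, $X$, and $u$, there are at most $\binom{2\xi n^2}u$ choices for $G'$, and then at most $2^{|X|n}$ choices for $G$. By double counting, the number of pairs $(G,\Pi)$ with $X\neq\emptyset$ is at most
\[
 |\Free|\sum_{x\ge1}n^x2^{xn+1}\sum_{u\ge\nu nx/4}(11\xi)^u=o(|\Free|),
\]
provided that $(11\xi)^{\nu/4}\le1/4$. This completes the proofs of Theorems~\ref{thm:star} and~\ref{thm:one}.\qed

\section{Graphs without a threshold}\label{sec:none}

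In this section, we prove Theorem~\ref{thm:none}. For a graph $Q$, let $w_\alpha(Q)=v_Q-\alpha e_Q$, where isolated vertices are not counted.

\subsection{The construction}

Let $d$ be a common denominator of the $\alpha_j$ and let $R$ be a large integer. For $j\in[q]$, put $e_j=3R-jd$, and define $v_1=5R$ and $v_{j+1}=v_j-\alpha_jd$. The numbers $c_j=v_j-e_j$ satisfy $c_j+2\le e_j\le2c_j$. So we may choose a forest $T_j$ of $c_j$ nontrivial stars, with $e_j$ edges and $v_j$ vertices, such that $\Delta(T_j)\le2$ if and only if $\eps_j=1$. Also let $T_0=K_{1,3}$. For $1\le j<q$, we have
\[
 w_\alpha(T_{j+1})-w_\alpha(T_j)=d(\alpha-\alpha_j).
\]
Therefore, for $\alpha\in(\alpha_{j-1},\alpha_j)$, the graph $T_j$ is the unique maximiser of $w_\alpha$ among $T_0,\dots,T_q$.

Let $k=e_1$, the largest number of edges in any $T_j$. Let $\cM$ be the family of forests that have no isolated vertices, have at most $k+1$ edges, and are not contained in any of $T_0,\dots,T_q$. It contains $K_{1,k+1}$ and the matching with $k+1$ edges, but no star with at most three edges. List $\cM$ as $M_1,\dots,M_{g-1}$, repeating a member if necessary so that $g$ is odd, and let $M_0=K_{1,3}$. Fix a bipartition $A_i\cup B_i$ of each $M_i$.

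To build $H$, first take disjoint copies of $M_0,\dots,M_{g-1}$, isolated vertices $z_0,\dots,z_{g-1}$, and a vertex $z^*$ adjacent to the three leaves of $M_0$. Call this graph the \emph{core}. Its components are trees and one $K_{2,3}$. Then, with indices modulo $g$, join every vertex of $A_i$ to $z_i$, and every vertex of $B_i$ to $z_{i+1}$, by $2k+1$ paths of length six. All these paths have new, distinct inner vertices.

\begin{lemma}\label{lem:H}
The graph $H$ has the following properties.
\begin{enumerate}
\item[(i)] In every $2$-colouring with at most $2k$ monochromatic edges, all vertices of some $M_i$ have the same colour.
\item[(ii)] For every $i$, some $2$-colouring has $V(M_i)$ in one colour class and no monochromatic edges other than those of $M_i$.
\item[(iii)] $H$ is vertex-critical, with chromatic number three and criticality three. Moreover, $m_2(H)=5/3$ and $m_H=n^{5/3}(\log n)^{1/3}$.
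\item[(iv)] If $p=\Theta(n^{-\alpha})$ with $1/3<\alpha<3/5$, then $\Phi_{M_i}(p)=\Omega(np)$ for all $i\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), each bundle of paths contains a properly coloured path. So $A_i$ has the colour of $z_i$ and $B_i$ has the colour of $z_{i+1}$. As $g$ is odd, $z_i$ and $z_{i+1}$ have the same colour for some $i$. For (ii), colour $z_0,\dots,z_{g-1}$ so that this happens only for the given $i$, and extend in the obvious way. It follows that the critical stars with at most $2k$ edges are exactly those $M_i$ that are stars. In particular, $\chi(H)=3$ and $M_0$ is the unique smallest critical star.

Let $F\subseteq H$ and $1/3\le\alpha\le3/5$. We split $v_F-\alpha e_F$ into contributions of the components of the core and of the paths, each path being taken with its inner vertices. A component of the core that meets $F$ contributes at least $1$, and at least $7/5$ if it contains an edge of $F$. A path that lies entirely in $F$ contributes $5-6\alpha\ge7/5$. Any other path has no more edges than inner vertices in $F$, so it contributes at least $1-\alpha$ for each such vertex. This proves (iv).

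Take $\alpha=3/5$. If $F$ has an edge of the core or contains a whole path, then $v_F-3e_F/5\ge7/5$. Any other $F$ with an edge is a forest and satisfies the same inequality. Hence $m_2(H)\le5/3$, and $K_{2,3}$ gives equality. Finally, take $\alpha=1/3$ and $F\supsetneq M_0$. Then $(v_F-4)-(e_F-3)/3\ge0$, with equality only for $F=K_{2,3}$. So $\eta=3$ and $\zeta=6$.
\end{proof}

\subsection{The typical monochromatic graph}

Fix $\alpha\in(\alpha_{j-1},\alpha_j)$ and let $m=\lfloor n^{2-\alpha}\rfloor$, so that $m\gg n^{2-1/m_2(H)}$. Fix small $\rho$ and $\delta$, and a $\rho^2$-balanced partition $\Pi=\{V_1,V_2\}$. We claim that, for almost all $G\in\cA_\Pi$, both $G[V_1]$ and $G[V_2]$ are copies of $T_j$ together with isolated vertices. By Corollary~\ref{cor:reduction} and the choice of $T_j$, this proves the theorem.

By Lemma~\ref{lem:H}(iv), Proposition~\ref{prop:low} applies to the critical star $K_{1,k+1}\in\cM$. So we may restrict attention to monochromatic graphs $T$ with $\Delta(T)\le k$.

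Suppose first that $T[V_1]$ or $T[V_2]$ contains a member of $\cM$, and let $t=e(T)$. Then one class contains $\Omega(t)$ vertex-disjoint copies of a single $M_i$ with $i\ge1$. This is clear if $t\le4k(k+1)$. For larger $t$, one class contains a matching with at least $t/(4k)$ edges, and $\cM$ contains a matching. Let $\sigma$ choose one of these copies uniformly, so that $a=b=O(1/t)$. By Lemma~\ref{lem:rooted}, Lemma~\ref{lem:H}(ii) and~(iv), and~\eqref{eq:count}, we have $Z(T)\le2e^{-\Omega(tnp)}Z(\emptyset)$. As there are at most $n^{2t}$ graphs with $t$ edges, all such $T$ contribute $o(Z(\emptyset))$.

Now let $Q$ be a graph that contains no member of $\cM$, and let $Q'$ be a maximal forest in $Q$. Then $Q'$ has at most $k$ edges and is contained in some $T_i$. Deleting an edge from a forest of stars lowers $w_\alpha$ by at least $1-\alpha$. Hence
\[
 w_\alpha(Q)\le w_\alpha(Q')\le w_\alpha(T_i)\le w_\alpha(T_j),
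\]
with equality throughout only if $Q$ is $T_j$, up to isolated vertices. There are finitely many such graphs $Q$, again up to isolated vertices. The graphs $T$ with $T[V_1]\cong Q_1$ and $T[V_2]\cong Q_2$ contribute $O(n^{w_\alpha(Q_1)+w_\alpha(Q_2)})Z(\emptyset)$ in total.

It remains to show that this order is attained when $Q_1=Q_2=T_j$. Fix such a $T$, which has $t\le2k$ edges. Let $\bR$ be a uniformly random subgraph of $\Pi$ with $m-t$ edges. By Lemma~\ref{lem:H}(i), a copy of $H$ in $T\cup\bR$ places some $M_i$ inside a copy of $T_j$, which forces $i=0$. As $T_j$ has no cycle, $z^*$ lies in the other class. So three non-isolated vertices of $T$ have a common neighbour in $\bR$. This has probability $O(np^3)=o(1)$, since $\alpha>1/3$. Thus
\[
 Z(T)=(1-o(1))\binom N{m-t}=\Theta(p^t)Z(\emptyset).
\]
There are $\Theta(n^{2v_j})$ such graphs $T$, and the claim follows.\qed

\section{The critical window}\label{sec:window}

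In this section, we prove Theorem~\ref{thm:window}. Let $\Lambda=me^{-\mu}/(r-1)$ and note that $\mu=\Theta\big((m/m_H)^{e_H-1}\log n\big)$. Choose $c$ small and $C$ large in terms of $H$. If $n\ll m\le cm_H$, then $\Lambda\to\infty$, and if $m\ge Cm_H$, then $\Lambda\to0$. In these ranges, the result follows from Theorem~\ref{thm:ESW}. So we assume that $m=\Theta(m_H)$, and hence $\mu=\Theta(\log n)$.

\subsection{The cost of a monochromatic edge}

The following application of Janson's inequality is of a standard kind, cf.~\cite{BMSW,HS}.

\begin{lemma}\label{lem:sharp}
There is a $\kappa=\kappa(H)>0$ such that the following holds for all $\beta\le\gamma_0$, where $\beta$ may depend on $n$. If $\Pi$ is $\beta$-balanced, $s=(1+O(\beta))m/t_r(n)$, and $Q\subseteq\Pi^c$, then
\[
 \Pr(Q\cup\Pi_s\text{ is $H$-free})\le\exp\left(-e(Q)\mu\left(1-O\Big(\beta+n^{-\kappa}+\frac{\Delta(Q)\log n}{np}\Big)\right)\right).
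\]
\end{lemma}

\begin{proof}
For each $e\in Q$, the graph $\Pi+e$ contains $(1+O(\beta+1/n))\pi_H(n/r)^{v_H-2}$ copies of $H$. We call $e$ their root. Discard the $O(\Delta(Q)n^{v_H-3})$ copies whose vertex set spans another edge of $Q$. Apply~\eqref{eq:janson} to the remaining copies, for all $e\in Q$, with their roots removed. Then
\[
 \mu_0=e(Q)\mu\big(1+O(\beta+\Delta(Q)/n)\big).
\]
To bound $\Delta_0/\mu_0$, fix a copy $H'$ with root $e$. Consider another copy $H''$, with root $e'$, that shares an edge of $\Pi$ with $H'$. Let $J$ consist of their common vertices and their common edges in $\Pi$.

If $e'=e$, then $J+e$ is a proper subgraph of $H$ with at least three vertices. As $H$ is strictly $2$-balanced, such copies contribute $O\big(\mu/(n^{v_J-2}s^{e_J})\big)=O(n^{-\kappa})$.

If $e'\ne e$, then $e'$ has $i\le1$ endpoints in $V(H')$, and there are $O(\Delta(Q)n^{1-i})$ choices for it. By~\eqref{eq:m2}, each choice contributes $O\big(\mu n^i/(n^{v_J}s^{e_J})\big)=O\big(\mu n^i/(n^2p)\big)$. Altogether, $\Delta_0/\mu_0=O\big(n^{-\kappa}+\mu\Delta(Q)/(np)\big)$.
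\end{proof}

Call $\Pi$ \emph{even} if it is $(\log n)^{-2}$-balanced. For even $\Pi$, we have $e(\Pi^c)\lambda_0e^{-\mu}=(1+o(1))\Lambda$.

\begin{lemma}\label{lem:matching}
If $\Pi$ is even and $T\subseteq\Pi^c$ is a matching with a fixed number $t$ of edges, then $Z(T)=(1+o(1))(\lambda_0e^{-\mu})^tZ(\emptyset)$.
\end{lemma}

\begin{proof}
We have $\binom N{m-t}=(1+o(1))\lambda_0^tZ(\emptyset)$. Let $s^\pm=(1\pm(\log n)^{-2})m/N$. The inequalities $e(\Pi_{s^-})\le m-t\le e(\Pi_{s^+})$ each fail with probability $\exp(-\Omega(m/\log^4n))=o(e^{-t\mu})$. By monotonicity, it therefore suffices to bound the probability that $T\cup\Pi_s$ is $H$-free from above for $s=s^-$ and from below for $s=s^+$.

Lemma~\ref{lem:sharp} gives the upper bound $(1+o(1))e^{-t\mu}$. For $s=s^+$, the expected number of copies of $H$ that use exactly one edge of $T$ is $t\mu+o(1)$. The expected number that use exactly $i\ge2$ edges of $T$ is $O(\mu(n^2p)^{1-i})=o(1)$. Each copy appears with probability $O(p)$, so Harris's inequality gives the lower bound $(1-o(1))e^{-t\mu}$.
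\end{proof}

\subsection{Proof of Theorem~\ref{thm:window}}

Let $\Sigma_0$ be the sum of $\binom{e(\Pi)}m$ over all even $\Pi$. Every other partition has at most $t_r(n)-\Omega(n^2/\log^4n)$ edges, so
\begin{equation}\label{eq:uneven}
 \sum_{\Pi\text{ not even}}\binom{e(\Pi)}m\le r^ne^{-\Omega(m/\log^4n)}\binom{t_r(n)}m=o(e^{-n}\Sigma_0).
\end{equation}
By passing to subsequences, we may assume that $\Lambda$ has a limit in $[0,\infty]$.

Suppose that $\Lambda\to\infty$. Proposition~\ref{prop:unique} with $k=1$ and Lemma~\ref{lem:matching} with $t=1$ give $|\Free|\ge(1-o(1))\Lambda\Sigma_0$. At most $(1+o(1))\Sigma_0$ graphs with $m$ edges are $r$-partite, so the probability tends to zero.

Now suppose that $\Lambda$ is bounded, so that $e^{-\mu}\le(\log n)/m$ for large $n$. Let $\eps=(1-1/m_2(H))/2$, so that $np\ge n^{2\eps}$. Choose a small constant $\beta>0$, and put $\rho=\beta^4$, $\delta=\min\{\beta,\delta_0(\rho)\}$, and $D=\lfloor\beta np/\log n\rfloor$. Let $\Pi$ be $\rho^2$-balanced. For each monochromatic graph $T$ that occurs in $\cA_\Pi$, choose a maximal $Q\subseteq T$ with $\Delta(Q)\le D$, and let $\ell=e(Q)$.

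Every edge of $T\setminus Q$ touches one of the at most $2\ell/D$ vertices of degree $D$ in $Q$. By~\eqref{eq:entropy}, the sum of $\lambda_0^{e(T)-\ell}$ over all $T$ with a given $Q$ is at most $n^{O(\beta)\ell}$. Apply~\eqref{eq:count} and Lemma~\ref{lem:sharp} with $s=(1-\delta)m/N$. The graphs $T$ with a given $\ell$ then contribute at most
\[
 2\binom{n^2}\ell\lambda_0^\ell\,n^{O(\beta)\ell}e^{-\ell\mu}Z(\emptyset)\le2\big(n^{O(\beta)}/\ell\big)^\ell Z(\emptyset).
\]
If $\beta$ is small, the sum of this over $\ell\ge n^\eps$ is $o(Z(\emptyset))$. The sum over all $\ell$ is at most $e^nZ(\emptyset)$, so by~\eqref{eq:uneven} the partitions that are not even contribute $o(\Sigma_0)$.

Finally, let $\Pi$ be even and $\ell<n^\eps$. Then $\ell<D$, so $T=Q$. Lemma~\ref{lem:sharp} with $s=s^-$ and~\eqref{eq:count} give, uniformly in $\ell$,
\[
 Z(T)\le2\big((1+o(1))\lambda_0e^{-\mu}\big)^\ell Z(\emptyset).
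\]
So the graphs $T$ with $\ell$ edges contribute at most $2\big((1+o(1))\Lambda\big)^\ell Z(\emptyset)/\ell!$. For fixed $\ell$, all but an $o(1)$-proportion of these graphs are matchings. Lemma~\ref{lem:matching} and dominated convergence now yield
\[
 |\cA_\Pi|=(e^\Lambda+o(1))Z(\emptyset)\qquad\text{and}\qquad|\cA_\Pi\setminus\cA^1_\Pi|=o(Z(\emptyset)).
\]
Since $|\cA^0_\Pi|=Z(\emptyset)$, Corollary~\ref{cor:reduction} with $k=1$ and $j=0$ shows that $F_{n,m}$ is $r$-partite with probability $e^{-\Lambda}+o(1)$.\qed

\end{document}
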